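\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\title[A short proof of the degeneracy second main theorem]
{A short proof of the degeneracy second main theorem for meromorphic mappings with hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S. D. Quang's second main theorem, including its explicit truncation level, for algebraically nondegenerate meromorphic mappings into a projective variety of dimension $k$ and hypersurfaces in subgeneral position. The proof uses no Chow weights, Hilbert weights or filtrations. The auxiliary forms are obtained by interpolation on one fibre of a finite map onto $\P^k(\C)$, and a single pointwise inequality gives both the second main theorem and the truncation. The resulting level has order $\epsilon^{1-k}$ instead of $\epsilon^{-k}$. The same argument also recovers Quang's sharper level for mappings into a projective space.
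\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\P^n(\C)$ be an irreducible projective variety of dimension $k\ge1$, and let $f:\C^m\to V$ be a meromorphic mapping. We call $f$ \textit{algebraically nondegenerate} if its image is Zariski dense in $V$. We write $T_f(r)$ for its characteristic function and $N^{[M]}_{Q(f)}(r)$ for its counting function with respect to a hypersurface $Q$, truncated to level $M$ (see Section 2). So that these counting functions are defined, the target hypersurfaces are always understood not to contain $V$. The sign $\|$ before a statement means that it holds for all $r>1$ outside a set of finite Lebesgue measure.

Let $N\ge k$. Hypersurfaces $Q_1,\ldots,Q_q$ are in \textit{$N$-subgeneral position in $V$} if no point of $V$ lies on $N+1$ of them. For $N=k$ one speaks of \textit{general position}.

The starting point of the subject is the theorem of H. Cartan \cite{Ca} from 1933 (see \cite{Vi} for $m>1$).

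\vskip0.2cm
\noindent
\textbf{Theorem A.} {\it If $f:\C^m\to\P^n(\C)$ is linearly nondegenerate and the hyperplanes $H_1,\ldots,H_q$ are in general position, then}
$$\|\ (q-n-1)T_f(r)\le\sum_{i=1}^qN^{[n]}_{H_i(f)}(r)+o(T_f(r)).$$

M. Ru extended this inequality, without truncation, to hypersurfaces in general position. For $V=\P^n(\C)$ he used in \cite{Ru04} the filtration of P. Corvaja and U. Zannier \cite{CZ}. For smooth $V$ he used in \cite{Ru09} the work of J.-H. Evertse and R. Ferretti \cite{EF1,EF2} on Chow weights and Hilbert weights. Then S. D. Quang treated subgeneral position, with an explicit truncation level.

\vskip0.2cm
\noindent
\textbf{Theorem B} (cf. \cite[Theorem 1.1]{Q19}). {\it Let $f:\C^m\to V$ be an algebraically nondegenerate meromorphic mapping into a smooth projective variety $V\subset\P^n(\C)$ of dimension $k\ge1$. Suppose that the hypersurfaces $Q_1,\ldots,Q_q$, of degrees $d_1,\ldots,d_q$, are in $N$-subgeneral position in $V$. Put $d=\operatorname{lcm}(d_1,\ldots,d_q)$ and $p=N-k+1$, and let $\epsilon>0$. Then the inequality
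\begin{equation}\tag{$*$}\label{smt}
\|\ \bigl(q-p(k+1)-\epsilon\bigr)T_f(r)\le\sum_{i=1}^q\frac1{d_i}N^{[M]}_{Q_i(f)}(r)+o(T_f(r))
\end{equation}
holds with $M$ equal to
$$M_0=\left[\deg(V)^{k+1}e^kd^{k^2+k}p^k(2k+4)^k\bigl((k+1)\,q!\bigr)^k\epsilon^{-k}\right].$$}

Here $[x]$ and $\lceil x\rceil$ denote $x$ rounded down and up to an integer.

The proof in \cite{Q19} rests on two results of Evertse and Ferretti: a lower bound for the Chow weight, and an inequality between the Chow weight and the Hilbert weights. Both are applied once to the proximity functions and, as in \cite{DTT}, a second time to the multiplicities. Recently G. Dethloff and S. D. Quang \cite[final Remark]{DQ} gave a shorter derivation, with a level of order $\epsilon^{-k}$ which is independent of $q$. It still needs a Chow weight bound and the Hilbert weight inequality, each of them twice.

There are other approaches if one gives up the explicit truncation. M. Ru and P. Vojta \cite{RV} reproved the theorem of \cite{Ru09} by means of P. Autissier's filtration \cite{Au}, and G. Dethloff and T. V. Tan \cite{DT} developed a filtration method on projective varieties. G. Heier and A. Levin \cite{HL} deduce inequalities for subgeneral position from a theorem for general position, which in turn depends on \cite{EF2,Ru09}.

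Our aim is to prove Theorem B using only the analytic tools needed for Theorem A and textbook algebraic geometry. The proof has two ideas.

The first is to write the auxiliary basis down. If forms $P_0,\ldots,P_k$ of degree $d$ have no common zero on $V$, they define a finite map $V\to\P^k(\C)$. Take forms $G_i$ which separate the points of one general fibre. The products $G_iP_0^{j_0}\cdots P_k^{j_k}$ are then linearly independent on $V$, and in each large degree they fill up almost a whole basis (Lemma \ref{basis}). This replaces the weights and the filtrations.

The second is that the truncation needs no separate construction. We prove one pointwise inequality, (\ref{point}). Integrating it gives the second main theorem, and comparing the pole orders of its two sides gives the truncation. The result is as follows.

\begin{theorem}\label{main}
Under the hypotheses of Theorem B, inequality \eqref{smt} holds with $M$ equal to
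$$M_1=\deg(V)^{k+1}d^{k^2}\bigl(2p(k+1)^2\bigr)^k\lceil\epsilon^{-1}\rceil^{k-1}.$$
\end{theorem}

If $\epsilon\ge q-p(k+1)$, then \eqref{smt} is trivial for every $M\ge0$. Otherwise $\lceil\epsilon^{-1}\rceil<(1+\epsilon)/\epsilon\le q!/\epsilon$, and a comparison of the factors shows that the integer $M_1$ is at most $M_0$. Since $N^{[M]}$ increases with $M$, we obtain:

\begin{corollary}
Theorem B holds, with the level $M_0$ stated there.
\end{corollary}

For $V=\P^n(\C)$, Quang \cite[Theorem 1.3]{Q19} obtained the level $4\bigl(edp(n+1)^2\lceil\epsilon^{-1}\rceil\bigr)^n-1$ by a second proof, based on \cite{CZ}. In our argument it is enough to choose the forms $G_i$ differently, and the level obtained is smaller.

\begin{theorem}\label{proj}
Under the hypotheses of Theorem B with $V=\P^n(\C)$, inequality \eqref{smt} holds with $M$ equal to
$$M_2=\left[\bigl(edp(n+1)^2\bigr)^n\lceil\epsilon^{-1}\rceil^{n-1}\right].$$
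\end{theorem}

Several ingredients come from earlier work. The strategy of finding finitely many bases whose products are small near the hypersurfaces is that of \cite{CZ,EF2}, and it is formalized in \cite{RV}. Lemma \ref{replace} is Quang's replacement lemma \cite[Lemma 3.1]{Q19}, of which we include a proof. Our grouping of the hypersurfaces into blocks of $p$ is a simple case of the idea behind his distributive constant \cite{Q22}. The independence statement in Lemma \ref{basis} is an effective form of the standard fact that a coordinate ring contains a free module of full rank over a Noether normalization. The logarithmic Wronskian is Cartan's device, and it is integrated as in \cite{DQ,Q19}. The bound $\binom H2$ for its pole orders is classical; compare \cite{BM}.

\section{Notation and auxiliary results}

\noindent
{\bf 2.1 Characteristic function.}\ Let $B(r)$ and $S(r)$ be the ball and the sphere of radius $r$ about $0\in\C^m$, and let $\sigma_m$ be the rotation invariant probability measure on $S(r)$. A reduced representation of $f$ is a holomorphic lift $\tilde f=(f_0,\ldots,f_n):\C^m\to\C^{n+1}$ whose zero set has codimension at least two. We put
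$$T_f(r)=\int_{S(r)}\log\|\tilde f\|\,\sigma_m-\int_{S(1)}\log\|\tilde f\|\,\sigma_m.$$
If $f$ is not constant, then $T_f(r)\to\infty$.

\vskip0.2cm
\noindent
{\bf 2.2 Counting function.}\ For a divisor $\nu$ on $\C^m$ with real coefficients, put
$$N(r,\nu)=\int_1^r\frac{dt}{t^{2m-1}}\int_{\operatorname{supp}\nu\,\cap B(t)}\nu\,(dd^c\|z\|^2)^{m-1},$$
where the inner integral is a sum if $m=1$. This is linear and increasing in $\nu$. For an entire function $\varphi\not\equiv0$ with zero divisor $\nu_\varphi$, let $N_\varphi(r)=N(r,\nu_\varphi)$ and $N^{[M]}_\varphi(r)=N(r,\min\{\nu_\varphi,M\})$, the minimum being taken on each irreducible component. Jensen's formula reads
$$N_\varphi(r)=\int_{S(r)}\log|\varphi|\,\sigma_m+O(1).$$
A \textit{form} is a homogeneous polynomial. A hypersurface and its defining form are denoted by the same letter $Q$, and $N^{[M]}_{Q(f)}$ means $N^{[M]}_{Q(\tilde f)}$.

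\vskip0.2cm
\noindent
{\bf 2.3 Logarithmic derivatives and Wronskians.}\ For a meromorphic function $g$ on $\C^m$, let $m(r,g)=\int_{S(r)}\log^+|g|\,\sigma_m$, and let $T(r,g)$ be its Nevanlinna characteristic. If $g=\psi(\tilde f)/\phi(\tilde f)$ with forms $\psi,\phi$ of degree $u$, then $T(r,g)\le uT_f(r)+O(1)$. For $\alpha\in\Z^m_{\ge0}$, let $\mathcal D^\alpha$ be the corresponding partial derivative, of order $|\alpha|$. We use the two standard facts on which Theorem A rests.

\begin{lemma}[{Lemma on the logarithmic derivative; see \cite{Vi,NO}}]\label{ldl}
For every meromorphic function $g\not\equiv0$ on $\C^m$ and every $\alpha\in\Z^m_{\ge0}$,
$$\|\ m\bigl(r,\mathcal D^\alpha g/g\bigr)=o(T(r,g))+O(1).$$
\end{lemma}

\begin{proposition}[{see \cite[Proposition 4.5]{Fu}}]\label{wr}
Let $F_1,\ldots,F_H$ be entire functions on $\C^m$, linearly independent over $\C$. There are $\alpha_1,\ldots,\alpha_H\in\Z^m_{\ge0}$ with $|\alpha_i|\le i-1$ such that $W=\det(\mathcal D^{\alpha_i}F_j)\not\equiv0$ and $\det(\mathcal D^{\alpha_i}(gF_j))=g^HW$ for every meromorphic function $g\not\equiv0$.
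\end{proposition}

For $m=1$, the function $W$ is the ordinary Wronskian.

\vskip0.2cm
\noindent
{\bf 2.4 Hilbert function.}\ From now on $V$ is smooth. Let $R_u$ be the space of forms of degree $u$ modulo those vanishing on $V$, and let $H_V(u)=\dim R_u$. The following bound is well known \cite{Ch}.

\begin{lemma}\label{hilb}
For all $u\ge0$ we have $H_V(u)\le\deg(V)\binom{u+k}k$.
\end{lemma}

\begin{proof}
It suffices to show that $h^0(\mathcal O_X(u))\le\deg(X)\binom{u+k}k$ for every smooth, possibly disconnected, projective $X$ of pure dimension $k$. This is clear for $k=0$. For $k\ge1$, a general hyperplane section $Y$ of $X$ is smooth by Bertini's theorem, and it has the same degree as $X$. Restriction to $Y$ gives $h^0(\mathcal O_X(j))-h^0(\mathcal O_X(j-1))\le h^0(\mathcal O_Y(j))$, and $h^0(\mathcal O_X(-1))=0$. By induction on $k$,
$$h^0(\mathcal O_X(u))\le\deg(X)\sum_{j=0}^u\binom{j+k-1}{k-1}=\deg(X)\binom{u+k}k,$$
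as required.
\end{proof}

\section{Proofs of the main theorems}

We begin with the key lemma.

\begin{lemma}\label{basis}
Let $P_0,\ldots,P_k$ be forms of degree $d$ without common zero on $V$. Put $s=d^k\deg(V)$, let $u>(k+1)s$ be a multiple of $d$, and put $H=H_V(u)$. Then there are forms $\psi_1,\ldots,\psi_H$, representing a basis of $R_u$, whose product is divisible by $(P_0\cdots P_k)^b$. Here $b$ is an integer depending only on $V,d,u$, and
$$b\ge\frac Hd\left(\frac u{k+1}-s\right).$$
\end{lemma}

\begin{proof}
The morphism $\pi=(P_0:\cdots:P_k):V\to\P^k(\C)$ pulls $\mathcal O(1)$ back to the ample bundle $\mathcal O_V(d)$. Hence it is finite and surjective, of degree $\Delta=d^k\deg(V)$. Over a dense Zariski open set it is therefore an unramified covering with $\Delta$ sheets. In that set choose a small ball $U$ of the chart $\{(1:y)\,;\,y\in\C^k\}$, with centre $c$. Let $\xi_1,\ldots,\xi_\Delta:U\to V$ be the local inverses of $\pi$. There are forms $G_1,\ldots,G_\Delta$ of degree $s$ such that
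\begin{equation}\label{sep}
G_i(\xi_j(c))\ne0\quad\text{if and only if}\quad i=j.
\end{equation}
Indeed, since $s\ge\Delta-1$, we may take for $G_i$ a product of $s$ linear forms, none vanishing at $\xi_i(c)$, such that each other point of the fibre is a zero of one of them.

Put $t=(u-s)/d$. We claim that the forms
\begin{equation}\label{family}
G_i\,P_0^{j_0}\cdots P_k^{j_k}\qquad(1\le i\le\Delta,\quad j_0+\cdots+j_k=t)
\end{equation}
are linearly independent in $R_u$. A linear relation among them reads $\sum_iG_iA_i(P_0,\ldots,P_k)=0$ on $V$, with forms $A_i$ of degree $t$ in $k+1$ variables. Dividing by $P_0^{u/d}$ and evaluating at $\xi_j(y)$, we get
$$\sum_{i=1}^\Delta\frac{G_i}{P_0^{s/d}}(\xi_j(y))\,A_i(1,y)=0\qquad(1\le j\le\Delta,\ y\in U).$$
By (\ref{sep}), the matrix of this linear system is diagonal and invertible at $y=c$. So it is invertible near $c$. Thus each $A_i(1,y)$ vanishes near $c$, and $A_i=0$. This proves the claim.

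Complete (\ref{family}) to a basis of $R_u$ in any way. By symmetry, each $P_j$ occurs in the product of the forms (\ref{family}) with the exponent
$$b=\Delta\,\frac t{k+1}\binom{t+k}k.$$
By Lemma \ref{hilb}, the inequality $d(t+j)\ge u+j-s$ and Bernoulli's inequality,
$$\frac{(k+1)db}{uH}\ge\prod_{j=0}^k\frac{d(t+j)}{u+j}\ge\Bigl(1-\frac su\Bigr)^{k+1}\ge1-\frac{(k+1)s}u.$$
This is the stated bound for $b$.
\end{proof}

\begin{lemma}[{cf. \cite[Lemma 3.1]{Q19}}]\label{replace}
Let $Q_1,\ldots,Q_{N+1}$ be forms of degree $d$ without common zero on $V$, with $V\not\subset Q_1$, and put $p=N-k+1$. There are forms $P_0,\ldots,P_k$ without common zero on $V$ such that $P_0=Q_1$ and, for $1\le j\le k$, $P_j$ is a linear combination of $Q_1,\ldots,Q_{p+j}$.
\end{lemma}

\begin{proof}
We choose the $P_j$ successively so that $Z_j=V\cap\{P_0=\cdots=P_j=0\}$ has dimension less than $k-j$; then $Z_k$ is empty. This holds for $j=0$. Let $1\le j\le k$, and let $\Gamma$ be an irreducible component of $Z_{j-1}$ of dimension $k-j$. The $k-j$ forms $Q_{p+j+1},\ldots,Q_{N+1}$ have a common zero on $\Gamma$, so $Q_1,\ldots,Q_{p+j}$ do not all vanish identically on $\Gamma$. Hence a general linear combination $P_j$ of $Q_1,\ldots,Q_{p+j}$ vanishes identically on none of the finitely many such $\Gamma$.
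\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{main}}]
We may assume that $q>p(k+1)$. Since $\min\{a\nu,M\}\le a\min\{\nu,M\}$ for $a\ge1$, we may also replace $Q_i$ by $Q_i^{d/d_i}$ and assume that all the forms $Q_i$ have degree $d$. Put
$$Q=Q_1\cdots Q_q,\qquad\kappa=\lceil\epsilon^{-1}\rceil,\qquad u=(k+1)s\bigl(p(k+1)\kappa+1\bigr),$$
with $s$ as in Lemma \ref{basis}. Let $H$ and $b$ be the numbers in that lemma, and put $\beta=b/p$. The lemma gives $d\beta\ge(k+1)s\kappa H$. Since $s\ge d$ and $k\ge1$, it follows that
\begin{equation}\label{num}
\frac{uH}{d\beta}\le p(k+1)+\epsilon\qquad\text{and}\qquad\frac1\beta\binom H2\le\frac H{4\kappa}.
\end{equation}

\vskip0.1cm
\noindent
\textit{Step 1. The pointwise inequality.}
For each permutation $\tau$ of $\{1,\ldots,q\}$, Lemma \ref{replace} applied to $Q_{\tau(1)},\ldots,Q_{\tau(N+1)}$ gives forms $P_{\tau,0},\ldots,P_{\tau,k}$. Lemma \ref{basis} then gives a basis $\psi_{\tau,1},\ldots,\psi_{\tau,H}$ of $R_u$. Its product $\Psi_\tau$ is a form of degree $uH$ divisible by $(P_{\tau,0}\cdots P_{\tau,k})^b$. We write $A\ll B$ if $A\le CB$ with a constant $C$ depending only on $V$ and on these finitely many forms.

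Let $x\in\C^{n+1}$ be a unit vector representing a point of $V$. Choose $\tau$ such that $|Q_{\tau(1)}(x)|\le\cdots\le|Q_{\tau(q)}(x)|$. Since $P_{\tau,0}=Q_{\tau(1)}$, and $p+j\le pj+1$ for $j\ge1$, we have
$$|P_{\tau,j}(x)|^p\ll|Q_{\tau(pj+1)}(x)|^p\le\prod_{i=pj+1}^{pj+p}|Q_{\tau(i)}(x)|\qquad(0\le j\le k).$$
The remaining indices satisfy $i>p(k+1)\ge N+1$. For them, subgeneral position and the compactness of $V$ give
$$1\ll\max_{1\le l\le N+1}|Q_{\tau(l)}(x)|\le|Q_{\tau(i)}(x)|.$$
Multiplying all these inequalities, we get $|P_{\tau,0}(x)\cdots P_{\tau,k}(x)|^p\ll|Q(x)|$, and hence
\begin{equation}\label{alg}
|\Psi_\tau(x)|\ll|Q(x)|^\beta.
\end{equation}

Fix a reduced representation $\tilde f$ of $f$ and a basis $\phi_1,\ldots,\phi_H$ of $R_u$. The entire functions $\phi_j(\tilde f)$ are linearly independent, because $f$ is algebraically nondegenerate. Let $W\not\equiv0$ be their Wronskian from Proposition \ref{wr}, and put $h_\tau=W/\Psi_\tau(\tilde f)$. Applying (\ref{alg}) to $x=\tilde f(z)/\|\tilde f(z)\|$, we obtain
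\begin{equation}\label{point}
\|\tilde f\|^{\beta dq-uH}\,\frac{|W|}{|Q(\tilde f)|^\beta}\ll\max_\tau|h_\tau|
\end{equation}
outside a proper analytic subset of $\C^m$.

A change of basis of $R_u$ multiplies $W$ by a nonzero constant. So Proposition \ref{wr} gives constants $c_\tau\ne0$ with
\begin{equation}\label{logw}
h_\tau=c_\tau\det\left(\frac{\mathcal D^{\alpha_i}g_{\tau,j}}{g_{\tau,j}}\right)_{1\le i,j\le H},\qquad\text{where }\ g_{\tau,j}=\frac{\psi_{\tau,j}(\tilde f)}{\phi_1(\tilde f)}.
\end{equation}

\vskip0.1cm
\noindent
\textit{Step 2. Integration.}
By (\ref{logw}) and Lemma \ref{ldl}, we have $\|\ m(r,h_\tau)=o(T_f(r))$ for each $\tau$. Take logarithms in (\ref{point}), integrate over $S(r)$ and divide by $d\beta$. Jensen's formula and (\ref{num}) give
\begin{equation}\label{int}
\|\ \bigl(q-p(k+1)-\epsilon\bigr)T_f(r)\le\frac1d\Bigl(N_{Q(\tilde f)}(r)-\frac1\beta N_W(r)\Bigr)+o(T_f(r)).
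\end{equation}

\vskip0.1cm
\noindent
\textit{Step 3. Pole orders.}
Let $Z$ be an irreducible analytic hypersurface of $\C^m$ (a point if $m=1$). A quotient $\mathcal D^\alpha g/g$ has a pole of order at most $|\alpha|$ along $Z$. By (\ref{logw}), each $h_\tau$ therefore has a pole of order at most $\sum_i|\alpha_i|\le\binom H2$ along $Z$. At a general point of $Z$ we have $\tilde f\ne0$. Letting $z$ tend to such a point in (\ref{point}), we find that
$$\beta\,\nu_{Q(\tilde f)}-\nu_W\le\binom H2\quad\text{along }Z.$$
Moreover $\nu_W\ge0$, since $W$ is entire. By (\ref{num}), for every $M\ge H/(4\kappa)$ we thus have
$$\nu_{Q(\tilde f)}-\frac1\beta\,\nu_W\le\min\{\nu_{Q(\tilde f)},M\}\le\sum_{i=1}^q\min\{\nu_{Q_i(\tilde f)},M\}.$$
Inserting this in (\ref{int}), we conclude that
\begin{equation}\label{level}
\text{inequality \eqref{smt} holds for every }M\ge\frac H{4\kappa}.
\end{equation}

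Finally $p(k+1)\kappa\ge2$, so $u+1\le2p(k+1)^2s\kappa$. By Lemma \ref{hilb},
$$H\le\deg(V)(u+1)^k\le\deg(V)\bigl(2p(k+1)^2d^k\deg(V)\,\kappa\bigr)^k=\kappa M_1.$$
Hence (\ref{level}) applies to $M=M_1$.
\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{proj}}]
Here $k=n$. The proofs of Lemma \ref{basis} and of (\ref{level}) use only two properties of $s$: it is a positive multiple of $d$, and there are forms of degree $s$ satisfying (\ref{sep}). We show that $s=nd$ has the second property, by means of the classical Bezoutian determinant.

The fibre $\pi^{-1}(1:c)$ is the common zero set of the forms $E_l=P_l-c_lP_0$ $(1\le l\le n)$. Choose an affine chart of $\P^n(\C)$ containing this fibre, with coordinates $w=(w_1,\ldots,w_n)$, and regard the $E_l$ as polynomials in $w$. For the point $a=\xi_i(c)$ of the fibre, write
$$E_l(w)=\sum_{j=1}^nB_{lj}(w)(w_j-a_j),\qquad\deg B_{lj}\le d-1.$$
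At any other point $a'$ of the fibre, the matrix $(B_{lj}(a'))$ annihilates $a'-a\ne0$, so $\det(B_{lj})$ vanishes at $a'$. At $a$ this determinant is the Jacobian of $(E_1,\ldots,E_n)$, which is nonzero because $\pi$ is unramified at $a$. Its degree is at most $n(d-1)$, and homogenizing it to degree $nd$ gives the required form $G_i$.

Thus (\ref{level}) holds with $u=(n+1)nd\bigl(p(n+1)\kappa+1\bigr)$. Put $A=dp(n+1)^2\kappa$. Then $1+u/n=A+d(n+1)+1\le(1+1/n)A$, so
$$H=\binom{u+n}n\le e^n\Bigl(1+\frac un\Bigr)^n\le e\,(eA)^n.$$
The number $X=(eA)^n/\kappa$ is at least $4$. Hence $H/(4\kappa)\le eX/4\le X-1\le[X]=M_2$, and (\ref{level}) applies to $M=M_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} P. Autissier, \textit{Sur la non-densit\'e des points entiers}, Duke Math. J. \textbf{158} (2011), 13--27.

\bibitem{BM} W. D. Brownawell and D. W. Masser, \textit{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

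\bibitem{Ca} H. Cartan, \textit{Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees}, Mathematica (Cluj) \textbf{7} (1933).

\bibitem{Ch} M. Chardin, \textit{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem{CZ} P. Corvaja and U. Zannier, \textit{On a general Thue's equation}, Amer. J. Math. \textbf{126} (2004), 1033--1055.

\bibitem{DQ} G. Dethloff and S. D. Quang, \textit{A new degenerated second main theorem for meromorphic mappings with hypersurfaces}, arXiv:2609.17142 (2026).

\bibitem{DT} G. Dethloff and T. V. Tan, \textit{Holomorphic curves into algebraic varieties intersecting moving hypersurface targets}, Acta Math. Vietnam. \textbf{45} (2020), 291--308.

\bibitem{DTT} G. Dethloff, T. V. Tan and D. D. Thai, \textit{An extension of the Cartan--Nochka second main theorem for hypersurfaces}, Internat. J. Math. \textbf{22} (2011), 863--885.

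\bibitem{EF1} J.-H. Evertse and R. Ferretti, \textit{Diophantine inequalities on projective varieties}, Int. Math. Res. Not. (2002), no. 25, 1295--1330.

\bibitem{EF2} J.-H. Evertse and R. Ferretti, \textit{A generalization of the subspace theorem with polynomials of higher degree}, in: Diophantine Approximation, Dev. Math. \textbf{16}, Springer, 2008, 175--198.

\bibitem{Fu} H. Fujimoto, \textit{Non-integrated defect relation for meromorphic maps of complete K\"ahler manifolds into $\P^{N_1}(\C)\times\cdots\times\P^{N_k}(\C)$}, Japan. J. Math. \textbf{11} (1985), 233--264.

\bibitem{HL} G. Heier and A. Levin, \textit{A Schmidt--Nochka theorem for closed subschemes in subgeneral position}, J. Reine Angew. Math. (2025); arXiv:2308.11460.

\bibitem{NO} J. Noguchi and T. Ochiai, \textit{Geometric Function Theory in Several Complex Variables}, Transl. Math. Monogr. \textbf{80}, Amer. Math. Soc., 1990.

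\bibitem{Q19} S. D. Quang, \textit{Degeneracy second main theorems for meromorphic mappings into projective varieties with hypersurfaces}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2431--2453; arXiv:1610.03951.

\bibitem{Q22} S. D. Quang, \textit{Generalizations of degeneracy second main theorem and Schmidt's subspace theorem}, Pacific J. Math. \textbf{318} (2022), 153--188.

\bibitem{Ru04} M. Ru, \textit{A defect relation for holomorphic curves intersecting hypersurfaces}, Amer. J. Math. \textbf{126} (2004), 215--226.

\bibitem{Ru09} M. Ru, \textit{Holomorphic curves into algebraic varieties}, Ann. of Math. \textbf{169} (2009), 255--267.

\bibitem{RV} M. Ru and P. Vojta, \textit{A birational Nevanlinna constant and its consequences}, Amer. J. Math. \textbf{142} (2020), 957--991.

\bibitem{Vi} A. Vitter, \textit{The lemma of the logarithmic derivative in several complex variables}, Duke Math. J. \textbf{44} (1977), 89--104.

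\end{thebibliography}

\end{document}
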